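\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{{\bf G}}
\def\N{{\bf N}}
\def\T{{\cal T}}
\def\O{{\cal O}}
\def\E{{\cal E}}
\def\H{{\rm H}}
\def\W{{\rm W}}
\def\Pic{{\rm Pic\,}}
\def\Spec{{\rm Spec\,}}
\def\Proj{{\rm Proj\,}}
\def\hgt{{\rm ht}}
\def\g{{\mathfrak g}}
\def\s{{\mathfrak s}}

\title{Blowing-ups of projective spaces and Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batyrev's conjecture, now a theorem, places a universal torsor over a del Pezzo surface inside the cone over a flag variety of the group with the same root system. We prove the corresponding statement for the blowing-up of $\P^n$ in $r$ very general points, for all $n\geq 2$ and $r\geq n+2$. The group is the Kac--Moody group of type ${\rm T}_{2,r-n-1,n+1}$, and the extremal weight hyperplanes cut out the exceptional divisors. The obstructions to the embedding lie in cohomology groups indexed by the roots. We show that these groups vanish by moving the points onto an elliptic normal curve.
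\end{abstract}

\section*{Introduction}

The exceptional curves on a del Pezzo surface are permuted by the Weyl group of a root system contained in the Picard lattice \cite{Ma}. Batyrev conjectured that this root system also governs the universal torsors of Colliot-Th\'el\`ene and Sansuc \cite{CS}. Such a torsor should embed equivariantly into the affine cone over a flag variety $G/P$, with the exceptional curves cut out by weight hyperplanes. This was proved by Skorobogatov in degree 5 \cite{Sk}, by Popov in degree 4 \cite{P}, and by Derenthal in degrees 3 and 2 \cite{D}. Serganova and Skorobogatov gave a uniform inductive proof for these degrees \cite[Thm.~6.1]{SS1} and later settled degree 1 \cite{SS2}; see also \cite{Zh}.

A Weyl group is attached in the same way to the blowing-up $X$ of $\P^n$ in any number $r\geq n+2$ of points, see \cite{DO}, \cite{Mu}. Its diagram is the tree ${\rm T}_{2,b,c}$, where $c=n+1$ and $b=r-c$. The diagram is of finite type only when $r\leq n+3$ or $(n,r)$ is one of $(2,6)$, $(2,7)$, $(2,8)$, $(3,7)$, $(4,8)$. In all other cases a very general $X$ has infinitely many exceptional divisors, and its Cox ring is not finitely generated \cite{Mu}. For $r=n+3$, Sturmfels and Velasco \cite{SV} embedded the torsor into the cone over the spinor variety, and they raised the question for the other varieties of finite type studied in \cite{CT}.

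In this paper we prove Batyrev's statement for very general points with no restriction on $n$ or $r$. Let $G$ be the Kac--Moody group of type ${\rm T}_{2,b,c}$, and let $P$ be the maximal parabolic subgroup attached to the end of the arm of length $b$. We embed a universal torsor over $X$ equivariantly into the cone over Kashiwara's flag variety $G/P$, so that the extremal weight hyperplane sections are exactly the exceptional divisors. The embeddings come in linear families: they are the very general members of a $b$-dimensional vector space of maps, all with values in the cone. In finite type the proof applies to every Cremona general configuration over any field of characteristic $0$, and so it covers the embeddings of torsors recalled above.

Here is the idea. As in the work of Friedman and Morgan \cite{FM} and of Leung \cite{Le}, the universal torsor induces a $G$-bundle on $X$, and an equivariant map to the cone is essentially a reduction of this bundle to $P$. We look for it by solving a Cousin problem in a maximal pro-unipotent subgroup of $G$, with polar parts given by $b$ matrices of rank one. The main observation is that Cremona transformations preserve this class of problems. Hence the problem is locally solvable on a smooth scheme $U$ that contains the universal torsors of all Cremona transforms of $X$. A root-by-root argument, of the kind used for $G$-bundles in \cite{FM} and \cite{DH}, then puts the obstructions in groups $\H^1(U,\alpha)$, where $\alpha$ is a root. It is essential to work with $U$, because for $n\geq 3$ the groups $\H^1(X,\O(\alpha))$ need not vanish.

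Real roots cause no difficulty. For an imaginary root $\alpha$ we find a smooth projective quotient of an open subset of $U$ on which $\alpha$ is nef, and we specialize the points to an elliptic normal curve. In the plane this is the familiar method of the anticanonical cubic, see \cite{Ha}. In higher dimension the cubic is replaced by a log canonical boundary whose centres are the secant varieties of the curve. We use their local structure, due to Bertram \cite{Be} and to Ein, Niu and Park \cite{ENP1}, \cite{ENP2}, together with a vanishing theorem of Fujino \cite{Fu1}. The case $r=n+4$ needs an extra argument involving the Gale dual plane. For the role of this plane in the birational geometry of $X$ see \cite{ACKM}.

The paper is organized as follows. The scheme $U$ is introduced in Section \ref{S1}. In Section \ref{S2} we reduce the embedding problem to a vanishing statement. The quotients are constructed in Section \ref{S3}. Sections \ref{S4} and \ref{S5} deal with points on an elliptic curve. The main result is Theorem \ref{main} in Section \ref{S6}.

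\section{Universal torsors and Cremona transformations}\label{S1}

Let $k$ be a field of characteristic $0$. Fix $c=n+1\geq 3$ and $r=b+c$, where $b\geq 1$. Let $X$ be the blowing-up of $\P^n$ in $k$-points $p_1,\ldots,p_r$, no $c$ of which lie in a hyperplane. Following \cite{DO} and \cite{Mu}, we give $\Pic X$ the form for which the usual basis $H,E_1,\ldots,E_r$ is orthogonal, $(H^2)=c-2$ and $(E_i^2)=-1$. Put
$$\deg\Big(dH-\sum m_iE_i\Big)=cd-\sum m_i.$$
The classes
$$\alpha_0=H-E_1-\ldots-E_c,\qquad \alpha_i=E_i-E_{i+1}\quad(1\leq i<r)$$
form a basis of the kernel of $\deg$. They are simple roots for the diagram ${\rm T}_{2,b,c}$, with branch node $\alpha_c$. The Weyl group $\W$ is generated by the reflections $w_i(\mu)=\mu+(\mu.\alpha_i)\alpha_i$. The elements of $\W E_r$ are the {\sl exceptional classes}.

Let $T$ be the torus with character group $\Pic X$, and let $A=\oplus A_\mu$ be the Cox ring of $X$. The universal torsor $\T\to X$ is an open subset of $\Spec A$. The ring $A$ is spanned by the expressions $f(z)\prod v_i^{-m_i}$, where $f$ is a form in $z_1,\ldots,z_c$ with multiplicity at least $m_i$ at $p_i$. Here $z_i$ has class $H$, and $v_i$ has class $E_i$. Take $p_1,\ldots,p_c$ to be the coordinate points, and consider the $2\times c$ matrix with entries
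$$x_{1i}=v_i\in A_{E_i},\qquad x_{2i}=z_iv_i/(v_1\cdots v_c)\in A_{E_i+\alpha_0}.$$
Then
\begin{equation}
A[v_{c+1}^{-1},\ldots,v_r^{-1}]=k[x_{1i},x_{2i}][v_{c+1}^{\pm1},\ldots,v_r^{\pm1}].\label{chart}
\end{equation}
Inside this ring, $A$ is spanned by the homogeneous elements $f(x)\prod_{j>c}v_j^{-m_j}$ such that $f$ vanishes to order at least $m_j$ at the matrix with rows $(1,\ldots,1)$ and $p_j$. Hence exchanging the rows identifies $A$ with the Cox ring of the standard Cremona transform of our configuration, and it acts on classes by $w_0$. The other $w_i$ renumber the points.

We always assume that the configuration is {\sl Cremona general}, that is, it stays in linearly general position after any sequence of these operations. Then for each $w\in\W$ the ring $A$ is the Cox ring of a blowing-up $X_w$ of $\P^n$ whose exceptional classes over the points are the $wE_i$. Every construction made for $X$ can be repeated for $X_w$. In particular, for an exceptional class $\ell$ the space $A_\ell$ is spanned by a prime element $x_\ell$. Its zero set is the {\sl exceptional divisor} of class $\ell$.

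A {\sl simplex} is a set $F=w\{E_{c+1},\ldots,E_r\}$. Its {\sl chart} $U_F\subset\Spec A$ is given by $x_\ell\neq0$ for $\ell\in F$. By (\ref{chart}) it is the product of $\G_m^b$ and a space of $2\times c$ matrices. The entries of these matrices are among the $x_\ell$, and we call them the {\sl entries} of the chart. Replacing an element of $F$ by the class of an entry gives another simplex, and any two simplices are joined by a chain of such moves. Put
$$U=\bigcup_F U_F .$$
This is a smooth integral scheme, locally of finite type. Let $U^1$ be the set of points of $U$ at which at most one $x_\ell$ vanishes.

\begin{lem}\label{U1}
We have $U^1\subset\T\subset U$, and $U^1$ contains all points of $U$ of codimension at most $1$.
\end{lem}
{\em Proof} The last claim holds because the $x_\ell$ are pairwise non-associated primes. Any $b$ of the $E_i$ form a simplex, and the $E_i$ are disjoint on $X$, so $\T\subset U$. After renumbering, a point of $U^1$ lies in the chart (\ref{chart}). At most one entry vanishes there, so it defines a point of the blowing-up of $\P^n$ in $p_1,\ldots,p_c$. This point is not one of the other $p_j$, since $p_j$ lies on several hyperplanes of exceptional class. QED

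\medskip

For an invariant open set $\Omega\subset U$, let $\H^1(\Omega,\mu)$ be the first \v Cech cohomology group of the functions of class $\mu$, computed with an invariant affine covering. Thus $\H^1(\T,\mu)=\H^1(X,\O(\mu))$. Since functions on $U$ extend across codimension 2,
\begin{equation}
\H^1(U,\mu)\to\H^1(\Omega,\mu)\ \text{ is injective if }\ U^1\subset\Omega.\label{inj}
\end{equation}

\begin{lem}\label{real}
If $\alpha$ is a real root, then $\H^1(U,\alpha)=0$.
\end{lem}
{\em Proof} Replacing $X$ by some $X_w$ we can assume that $\alpha=E_1-E_2$. Then $\H^1(X,\O(\alpha))=\H^1(\P^n,I_{p_2})=0$, and we apply (\ref{inj}). QED

\medskip

Let $1\leq b'\leq b$ and $3\leq c'\leq c$. Project from the first $c-c'$ points and omit the last $b-b'$ points. This gives a Cremona general configuration of type ${\rm T}_{2,b',c'}$, and we mark its objects with a dash. Deleting the first $c-c'$ columns in (\ref{chart}) identifies $A'$ with a subring of $A$. The inclusion $\Pic X'\subset\Pic X$ sends $H'$ to $H-E_1-\ldots-E_{c-c'}$. It preserves the form and the degree, and sends simple roots to simple roots.

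\begin{lem}\label{sub}
If $\mu\in\Pic X'$ and $\H^1(U',\mu)=0$, then $\H^1(U,\mu)=0$.
\end{lem}
{\em Proof} Let $F''$ consist of the last $b-b'$ classes $E_j$. Let $\Omega$ be the union of the charts $U_{F'\cup F''}$, where $F'$ is a simplex of $X'$. A function of class $\mu$ on such a chart, or on an intersection of them, has degree $0$ in each deleted column and in each $v_j$ with $E_j\in F''$. So it comes from $U'$, and $\H^1(\Omega,\mu)=\H^1(U',\mu)=0$.

The only prime divisors of $U$ that miss $\Omega$ are those in $F''$. Hence the image in $\H^1(X,\O(\mu))$ of a class in $\H^1(U,\mu)$ is trivial outside these divisors. Contracting them does not change $\H^1(X,\O(\mu))$, because $\mu$ is a pull-back. After the contraction our class is trivial outside finitely many smooth points, so it is zero. Now use (\ref{inj}). QED

\section{$G/P$ and polar parts}\label{S2}

Let $\g$ be the Kac--Moody algebra with Cartan subalgebra ${\rm Lie}(T)$, simple roots $\alpha_i$ and simple coroots $\mu\mapsto-(\mu.\alpha_i)$, see \cite{K}. Every root satisfies $(\alpha^2)\geq-2$. Let $V(m)$ be the irreducible integrable module with {\sl lowest} weight $mE_r$, and put $V=V(1)=\oplus V_\mu$. Up to the Chevalley involution, $V$ is the fundamental representation attached to $\alpha_{r-1}$. With this convention its extremal weights are the exceptional classes. Choose non-zero vectors $e_j\in V_{E_j}$.

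The affine cone over Kashiwara's flag variety \cite{Ka} is the closed subscheme
$$(G/P)_a=\Spec\bigoplus_{m\geq 0}V(m)^*\ \subset\ \hat V=\prod V_\mu,$$
where the star denotes the restricted dual. In finite type this is the usual cone. It contains $e_r$, and it is invariant under $T$, under the real root subgroups, and under the pro-unipotent group $N=\exp\prod_{\alpha>0}\g_\alpha$. In particular, it contains the linear span of $e_{c+1},\ldots,e_r$, which is the closure of an orbit of ${\rm SL}(b)$.

Let $K$ be the fraction field of $A$, and let $K_\mu$ be the space of its homogeneous elements of class $\mu$. Put $\N=\exp\prod_{\alpha>0}\g_\alpha\otimes K_\alpha$. The elements of $\N$ that are regular along a given prime divisor form a subgroup. Suppose that elements $\gamma_j\in\N$ are attached to some of the divisors $E_j$. We call $g\in\N$ a {\sl solution} for the polar parts $\gamma_j$ on an invariant open set $\Omega\subset U$ if $g\gamma_j^{-1}$ is regular along each of these $E_j$ that meets $\Omega$, and $g$ is regular along all other prime divisors of $\Omega$.

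We now describe the polar parts to be used. Let $\s\simeq{\mathfrak{sl}}(c+2)$ be the subalgebra with simple roots $\alpha_0,\ldots,\alpha_c$. The $\s$-module generated by $e_{c+1}$ is
$$V_0=\Lambda^2(k^2\oplus k^c)=ke_{c+1}\oplus(k^2\otimes k^c)\oplus\Lambda^2(k^c).$$
The weights of the middle summand are the classes of the $x_{1i}$ and $x_{2i}$. Let $\Gamma_0\subset V_0$ be the cone of decomposable bivectors.

For $j>c+1$ and $y\in V_0$, let $y^{(j)}$ be the element of $\oplus_\mu\g_{\mu-E_j}$ that sends $e_j$ to $y$; here $\mu$ runs over the weights of $V_0$. The map $y\mapsto y^{(j)}$ is $\s$-equivariant, since $\s$ kills $e_j$. We use the same notation for $j=c+1$ and $y\in k^2\otimes k^c$. A class of square less than $-2$ is not a root, and this gives two commutation rules. For a fixed $j$ the elements $y^{(j)}$ commute. For $i,j>c+1$ we have
\begin{equation}
[e_{c+1}^{(i)},y^{(j)}]=0\quad\text{if }\ y\in ke_{c+1}\oplus(k^2\otimes k^c).\label{comm}
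\end{equation}

\begin{defi}
A polar datum is a collection $M=(M_{c+1},\ldots,M_r)$ of $2\times c$ matrices such that each entry of $M_j$ is a constant multiple of the corresponding entry of $(x_{1i},x_{2i})$, and $M_j$ has rank at most $1$ along $E_j$. Its polar parts are
$$\gamma_j=\exp\big(M_j^{(j)}/v_j\big)\in\N,\qquad j>c.$$
If $g$ is a solution, $\Phi(g)$ denotes the $k$-span of the vectors $g(v_je_j)$, $j>c$.
\end{defi}

Along $E_j$ the ratios $x_{2i}/x_{1i}$ are proportional to the coordinates of $p_j$. So the polar data form a product of $b$ cones over $\P^1\times\P^{c-1}$, which is a rational variety.

The element $\gamma_j$ fixes $e_i$ for $i>c$, $i\neq j$. It sends $v_je_j$ to the sum of $v_je_j+M_j$ and a term whose coordinates are constant multiples of the $2\times2$ minors of $M_j$ divided by $v_j$. These coordinates are regular. It follows that if $g$ is a solution on $U$, then every element of $\Phi(g)$ is a $T$-equivariant morphism $U\to(G/P)_a$.

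\begin{prop}\label{cov}
For each simple reflection $w_i$ there is an isomorphism $M\mapsto M'$ between dense open sets of polar data for $X$ and for $X_{w_i}$ with the following properties.

{\rm (i)} $M$ has a solution on an invariant open set $\Omega$ if and only if $M'$ has one.

{\rm (ii)} For every solution $g$ of $M$ on $U$ there is a solution $g'$ of $M'$ on $U$ such that $\Phi(g')=\Phi(g)$.
\end{prop}
{\em Proof} Solutions for $X_{w_i}$ take values in $N'=w_iNw_i^{-1}$. Put $N''=N\cap N'$, so that $N=\exp(\g_{\alpha_i})\ltimes N''$. Suppose that given polar parts take values in $N''$, and write a solution on $\Omega$ as $g_1g_2$ according to this decomposition. Then $g_1$ is regular on $\Omega$, so $g_2$ is also a solution. If $\Omega=U$, then $g_1=1$ because $A_{\alpha_i}=0$. The same holds for $N'$. Thus for such polar parts we can pass freely between $N$ and $N'$.

If $i\neq c$, then $w_i$ only permutes the rows, the columns or the indices $j$. We take for $M'$ the same datum renumbered. The $\gamma_j$ take values in $N''$, and we are done.

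Let $i=c$. In the rest of the proof $j>c+1$. Put
$$g_0=\gamma_{c+1},\qquad \pi=g_0(v_{c+1}e_{c+1}),\qquad \eta_j=g_0M_j .$$
Then $\pi$ is a regular map to $\Gamma_0$, and along $E_j$ the span of $\pi$ and $\eta_j$ lies in $\Gamma_0$. The element $g_0$ is regular outside $E_{c+1}$. Therefore $g$ is a solution of $M$ if and only if $gg_0^{-1}$ is a solution for the polar parts
$$\delta_j=g_0\gamma_jg_0^{-1}=\exp\big(\eta_j^{(j)}/v_j\big),\qquad j>c+1 .$$
These take values in $N''$. Since the $y^{(j)}$ commute, the set of solutions depends only on the restrictions of the $\eta_j$ to the $E_j$.

Next, for constants $t_j$ put
$$h=\exp\Big(\sum t_j\pi^{(j)}/v_j\Big)=g_0\exp\Big(\sum t_jv_{c+1}e_{c+1}^{(j)}/v_j\Big)g_0^{-1}.$$
By (\ref{comm}) the $\pi^{(j)}$ commute with one another and with all the $\delta_j$. Hence right multiplication by $h$ turns the solutions for the $\eta_j$ into the solutions for the $\eta_j+t_j\pi$. Moreover, $h$ preserves the $k$-span $\Phi_0$ of $\pi$ and the $v_je_j$, and $\Phi(g)=gg_0^{-1}\Phi_0$.

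We now exchange $E_c$ and $E_{c+1}$. The $e_c$-coordinate of $\pi$ is $\rho v_c$ for a constant $\rho$, and we impose the open condition $\rho\neq0$. Using the big cell of the Grassmannian centred at $e_c$, write $\pi=\rho\, g_0'(v_ce_c)$, where $g'_0$ is the polar part defined by a matrix $M'_c$. The entries of $M'_c$ are coordinates of $\pi/\rho$, so they are constant multiples of the entries of the new chart. Its rank along $E_c$ is at most 1, because $\pi$ is regular.

All coordinates of $\pi$, $\eta_j$ and $g'_0$ come from the blowing-up of $\P^n$ in $p_1,\ldots,p_{c+1}$, and they are regular at $p_j$. If $\ell$ is a weight of $V_0$, then $x_\ell(p_j)\neq0$. So any such function of class $\ell$ agrees along $E_j$ with a constant multiple of $x_\ell$. In particular, there is a unique $t_j\in k$ such that the $e_c$-coordinate of $\eta_j+t_j\pi$ vanishes along $E_j$. Along this divisor the vector $g_0'^{-1}(\eta_j+t_j\pi)$ has no $e_c$-coordinate, and its span with $e_c$ lies in $\Gamma_0$. Hence it is a matrix of rank at most 1 for the decomposition of $V_0$ centred at $e_c$. This defines $M'_j$, and so a polar datum $M'$.

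The same construction applied to $M'$ returns $M$. By the above, the solutions of $M$ and of $M'$ correspond to each other through $g'=gg_0^{-1}hg_0'$, once $gg_0^{-1}h$ has been replaced by its component in $N''$. On $U$ no replacement is needed, and $\Phi(g')=gg_0^{-1}h\Phi_0=\Phi(g)$. QED

\begin{theo}\label{crit}
Assume that $k$ is uncountable or $\W$ is finite, and that $\H^1(U,\alpha)=0$ for all positive roots $\alpha$. Then there is a $b$-dimensional vector space $\Phi$ of $T$-equivariant morphisms $U\to(G/P)_a$ with the following property. For $\varphi\in\Phi$ outside a family of hyperplanes indexed by $\W E_r$, the morphism $\varphi$ is a locally closed embedding, and its coordinate of weight $\ell$ is a non-zero multiple of $x_\ell$ for every exceptional class $\ell$.
\end{theo}
{\em Proof} Choose a word for each $w\in\W$. By the assumption on $k$ there is a polar datum $M$ to which Proposition \ref{cov} applies along all these words. A polar datum for $X_w$ has the solution $1$ on its own chart. By (i), $M$ has a solution $g_F$ on every chart $U_F$. The element $g_Fg_{F'}^{-1}$ is regular on $U_F\cap U_{F'}$.

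Suppose that all the $g_F$ agree modulo roots of height at least $m$. For a root $\alpha$ of height $m$, the $\alpha$-components of the $g_Fg_{F'}^{-1}$ form a cocycle, with class in $\g_\alpha\otimes\H^1(U,\alpha)=0$. So we can multiply each $g_F$ on the left by an element of height $m$ that is regular on $U_F$, and make them all agree modulo height $m+1$. In the limit we obtain a solution $g$ on $U$. Put $\Phi=\Phi(g)$.

The $E_r$-coordinate of $g(v_re_r)$ is $v_r$. By (ii), $\Phi$ is also given by a solution for each $X_w$. Hence for every exceptional class $\ell$ the $\ell$-coordinate is a non-zero linear map $\Phi\to A_\ell=kx_\ell$. Let $\varphi$ lie outside the kernels of these maps. Then $U_F$ is the preimage of the open set where the coordinates with weights in $F$ do not vanish, and by (\ref{chart}) $\varphi$ is a closed embedding of $U_F$ into this set. QED

\section{Torus quotients}\label{S3}

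We call a class $\alpha=\sum k_i\alpha_i$ {\sl fundamental} if all the $k_i$ are positive integers and $(\alpha.\alpha_i)\geq0$ for all $i$. Such classes exist only when the diagram is not of finite type, so that $b,c\geq3$. We have $(\alpha^2)>0$, except in the affine cases $(b,c)=(6,3),(4,4),(3,6)$, where $\alpha$ is a multiple of the null root. Let $Q_+$ be the real cone spanned by the $\alpha_i$. If $\alpha$ is fundamental, then $w\alpha-\alpha\in Q_+$ for all $w\in \W$.

In this section the base ring $R$ is either $k$ or $k[[t]]$. In the second case we take $R$-points whose reductions are Cremona general. The elements $x_\ell$ and the charts are then defined over $R$ by the same formulae, and the fibres of $U$ are the corresponding schemes over the two residue fields.

\begin{prop}\label{model}
Let $\alpha$ be fundamental. There is a set of monomials in the $x_\ell$, independent of $R$ and of the points, such that the open set $U_\alpha$ where they do not all vanish is contained in $U$ and has the following properties.

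{\rm (i)} $U_\alpha$ is a torsor under $T$ over a smooth projective $R$-scheme $Y$.

{\rm (ii)} If $R=k$, then $U^1\subset U_\alpha$, and $\alpha$ is nef on $Y$.

{\rm (iii)} Let $R=k$, $(\alpha^2)>0$ and $\deg\mu<0$. For small rational $\varepsilon>0$ the class $\alpha-\varepsilon\mu$ is the sum of an ample class on $Y$ and a non-negative combination of exceptional classes.
\end{prop}

By (ii), $X$ and $Y$ are isomorphic in codimension 1, and we identify their divisors. The proof is a version of geometric invariant theory. Some care is needed because there are infinitely many charts.

A {\sl flag} is an ordered simplex $u=(\ell_1,\ldots,\ell_b)=w(E_r,\ldots,E_{c+1})$. Put $f_u=\prod x_{\ell_j}^{b+1-j}$, and let $\lambda_u$ be the class of $f_u$. For $w=1$ this class has product $1$ with $\alpha_i$ for $i\geq c$, and product $0$ with the other simple roots. It follows that $\lambda_{u'}-\lambda_u\in wQ_+$ for every flag $u'$. Fix a linear function $\hgt$ equal to $1$ on the simple roots. Only finitely many flags have $\hgt(\lambda_u)$ below a given bound.

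The {\sl neighbours} of $u$ are obtained by exchanging $\ell_j$ and $\ell_{j+1}$, or by replacing $\ell_b$ by the class of an entry $x$. The corresponding ratios $f_{u'}/f_u$ are $y_j=x_{\ell_{j+1}}/x_{\ell_j}$ and $x/x_{\ell_b}$. Every ratio $f_{u''}/f_u$ is a polynomial in these. Indeed, by (\ref{chart}) it is a polynomial in the $x/x_{\ell_b}$ and $y_j^{\pm1}$, and the exponents of the $y_j$ are the coefficients of the $w\alpha_i$, $i>c$, in $\lambda_{u''}-\lambda_u$. Therefore $Z=\Proj R[f_u]$ is covered by the affine spaces $Z_u=\{f_u\neq0\}$. The part of $Z_u$ where all $y_j\neq0$ is $U_F/\G_m$, where $F$ is the simplex of $u$.

For $z\in Z$ let $\Pi(z)$ be the convex hull of the $\lambda_u$ with $z\in Z_u$. For such $u$ let $C_u(z)$ be the cone spanned by the $\lambda_{u'}-\lambda_u$, where $u'$ is a neighbour of $u$ and $z\in Z_{u'}$. When $z$ is the generic point we write $\Pi$ and $C_u$.

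\begin{lem}\label{git}
{\rm (a)} $\Pi(z)$ is the intersection of the cones $\lambda_u+C_u(z)$, where $z\in Z_u$.

{\rm (b)} For rational $\chi\in\Pi$, the scheme $Y_\chi=\Proj\oplus_m R[f_u]_{m\chi}$ is projective over $R$. It is the quotient of the open set $\{z:\chi\in\Pi(z)\}$ by $T$.
\end{lem}
{\em Proof} Let $z$ be a point of $Z$ over a field with a real valuation that is non-negative on $R$. Choose homogeneous coordinates of $z$, and let $a_u\in\R\cup\{\infty\}$ be the valuation of $f_u(z)$. Let ${\cal F}_h$ be the finite set consisting of the flags of height at most $h$ and their neighbours. We claim that a convex combination $\chi=\sum c_u\lambda_u$ with $\hgt(\chi)\leq h$ and finite {\sl cost} $\sum c_ua_u$ can be replaced by one supported on ${\cal F}_h$, with the same sum and no greater cost.

Consider the combinations with the same sum and no greater cost that are supported on the union of ${\cal F}_h$ and the given support. By compactness one of them has least mass outside ${\cal F}_h$. Suppose that it involves some $u''\notin{\cal F}_h$. It also involves a flag $u$ of height at most $h$. Some monomial $\prod(f_{u'}/f_u)^{q_{u'}}$ of the polynomial $f_{u''}/f_u$ has valuation at most $a_{u''}-a_u$. With $q=\sum q_{u'}\geq 1$ we get
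$$\lambda_{u''}+(q-1)\lambda_u=\sum q_{u'}\lambda_{u'},\qquad a_{u''}+(q-1)a_u\geq\sum q_{u'}a_{u'}.$$
Replacing a small multiple of the left hand side by the same multiple of the right hand side lowers the mass outside ${\cal F}_h$. This contradiction proves the claim.

(a) The inclusion $\Pi(z)\subset\lambda_u+C_u(z)$ follows from the polynomial expressions above. The claim, applied to the trivial valuation, shows that $\Pi(z)$ is closed. If $\chi\notin\Pi(z)$, there is a linear function that attains its minimum on $\Pi(z)$ at the point nearest to $\chi$ and takes a smaller value at $\chi$. The minimum is also attained at some $\lambda_u$ with $z\in Z_u$, and then $\chi\notin\lambda_u+C_u(z)$.

(b) The set $\{z:\chi\in\Pi(z)\}$ is the union of the affine sets $\{f\neq0\}$, where $f$ is a monomial in the $f_u$ whose class is a multiple of $\chi$. Their quotients are of finite type and cover $Y_\chi$. The set lies in the finite union of the $Z_u$ with $\hgt(\lambda_u)\leq\hgt(\chi)$, so it is quasi-compact, and $Y_\chi$ is quasi-projective. For a point of this set over a valued field, the claim shows that the cost attains its minimum at a rational combination. If $f$ is the corresponding monomial, then all invariant functions on $\{f\neq0\}$ take integral values at our point. So $Y_\chi$ satisfies the valuative criterion of properness. QED

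\medskip

\noindent{\em Proof of Proposition \ref{model}.} We first make the cones explicit. A class $dH-\sum m_iE_i$ is congruent to $\sum a_iE_i+\sum a'_i(E_i+\alpha_0)$ modulo the span of the standard simplex if and only if
\begin{equation}
a_i+a'_i=d-m_i\quad(i\leq c),\qquad \sum a'_i=d.\label{margins}
\end{equation}
There is a non-negative solution if and only if all $d-m_i\geq0$ and $0\leq d\leq\sum_{i\leq c}(d-m_i)$. For a given $i$ we can then take $a_i=0$ if and only if $m_i\geq0$.

For a class of degree $0$, the numbers $d-m_1$ and $d$ are its coefficients of $\alpha_1$ and $\alpha_0$, and $\sum_{i\leq c}(d-m_i)-d$ is the coefficient of $\alpha_0$ in its image under $w_0$. Hence the cone ${\mathfrak c}=\cap_w wQ_+$ lies in every $C_u$. By Lemma \ref{git} (a) we have $\Pi+{\mathfrak c}\subset\Pi$. Note that $\alpha\in{\mathfrak c}$.

A {\sl wall} is a hyperplane in $\Pic X\otimes\R$ spanned by a simplex and the classes of some entries of its chart. Let $\chi$ be a rational point in the relative interior of $\Pi$ that lies on no wall, and let $\chi\in\Pi(z)$, $z\in Z_u$. No $y_j$ vanishes at $z$, since otherwise $\Pi(z)$ lies in the boundary of $\Pi$. The simplex and the entries that do not vanish at $z$ span $\Pic X\otimes\R$. So these entries meet every column and include a whole column, and then together with the simplex they generate $\Pic X$. Thus the monomials of Lemma \ref{git} (b) define an open subset $U(\chi)\subset U$ on which $T$ acts freely. The quotient is $Y_\chi$, and $\chi$ is ample on it. By Lemma \ref{git} (a), $U(\chi)$ does not change when $\chi$ moves along a segment in the interior of $\Pi$ that meets no wall.

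The form has signature $(1,r)$, so finitely many $\W$-orbits of rational hyperplanes are locally finite in the cone $(\mu^2)>0$. This applies to the walls. For $\ell=wE_r$, the number $(\alpha.\ell)$ is the coefficient of $\alpha_{r-1}$ in $w^{-1}\alpha$, so it is at least $1$. Hence $\alpha$ has positive product with all points of $\Pi$. Since $\Pi+\R_{\geq0}\alpha\subset\Pi$, we can choose a rational interior point $\chi_0\in\Pi$, lying on no wall, with $(\chi_0^2)>0$.

We claim that $v=\alpha+\varepsilon\chi_0$ lies on no wall when $\varepsilon>0$ is small. Write a wall as $\gamma^\perp$, where $\gamma$ is in the dual lattice and $|(\gamma^2)|$ is bounded independently of the wall. If $(\gamma.v)=0$, then the Cauchy--Schwarz inequality in the negative definite space $v^\perp$ gives
$$(\gamma.\alpha)^2\leq|(\gamma^2)|\,\varepsilon^2\,\frac{(\alpha.\chi_0)^2-(\alpha^2)(\chi_0^2)}{(v^2)} .$$
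The right hand side tends to $0$, because $(v^2)\geq2\varepsilon(\alpha.\chi_0)$. So the integer $(\gamma.\alpha)$ is zero. Then $(\gamma.\chi_0)=0$, which was excluded.

Put $U_\alpha=U(\chi)$ for $\chi=\chi_0+q\alpha$ with $q\gg0$. This set does not depend on $q$, which gives (i) and shows that $\alpha$ is nef. The product of two exceptional classes is at least $-1$, since $\ell-E_r\in Q_+$. So for large $q$ we have $(\chi.\ell)\geq0$ for all $\ell$. By (\ref{margins}) and Lemma \ref{git} (a), the vanishing of a single $x_\ell$ then does not remove $\chi$ from $\Pi(z)$. This proves (ii).

Finally, let $(\alpha^2)>0$. In the space of classes of degree $0$, the cone ${\mathfrak c}$ is defined by finitely many $\W$-orbits of rational linear forms, all positive at $\alpha$. By local finiteness $\alpha$ is an interior point of ${\mathfrak c}$. Write $-\mu=2s\chi+\beta$, where $s>0$ and $\deg\beta=0$. For small $\varepsilon$ we have $\alpha+\varepsilon\beta\in{\mathfrak c}$, and hence $\alpha-\varepsilon\mu\in\varepsilon s\chi+\varepsilon s\Pi$. This proves (iii). QED

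\section{Secant varieties}\label{S4}

In this section and the next $k=\C$. Let $C\subset\P^n$ be an elliptic normal curve, embedded by a line bundle $L$ of degree $c$. Write $c=2m+\kappa$, where $\kappa=1$ or $2$. For $1\leq s\leq m$, let $S_s$ be the union of the spans of the effective divisors of degree $s$ on $C$. It has dimension $2s-1$, and it is smooth outside $S_{s-1}$ (we put $S_0=\emptyset$). We use two known facts.

\smallskip

(A) The ideal ${\mathfrak a}$ of $S_m$ is generated by $\kappa$ forms of degree $c/\kappa$. See \cite{BH} and \cite[Thm.~9.1]{Fi}.

(B) Let $s<m$, and let $z\in S_s\setminus S_{s-1}$ lie in the span of a divisor $\xi$ of degree $s$. The tangent cone to $S_m$ at $z$ is the product of the tangent space to $S_s$ and the affine cone over the variety $S_{m-s}$ of the pair $(C,L(-2\xi))$. See \cite{Be} and \cite[Thm.~3.2]{ENP2}.

\smallskip

If $c$ is odd, put $\Delta=S_m$. If $c$ is even, put $\Delta=\frac12(D_1+\ldots+D_4)$, where the $D_i$ are general members of the pencil in (A). In both cases $K_{\P^n}+\Delta\sim_\Q0$.

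\begin{lem}\label{lc}
The pair $(\P^n,\Delta)$ is log canonical, and its log canonical centres are $S_1,\ldots,S_m$. At a point of $S_s\setminus S_{s-1}$, every non-zero form of degree $c/\kappa$ in ${\mathfrak a}$ has multiplicity $(c-2s)/\kappa$.
\end{lem}
{\em Proof} Let $z\in S_s\setminus S_{s-1}$. By (A) and (B), the tangent cone to $S_m$ at $z$ is a complete intersection of $\kappa$ forms of degree $(c-2s)/\kappa$; this is also true for $s=m$. So every form in ${\mathfrak a}$ has at least this multiplicity at $z$. The multiplicity of a complete intersection is at least the product of the multiplicities of its equations. Hence equality holds for all the generators, and their leading forms generate the ideal of the tangent cone.

The pair $(\P^n,\Delta)$ is log canonical if $(\P^n,{\mathfrak a}^\kappa)$ is, and then the two pairs have the same centres. We treat the second pair by induction on $c$. Let $D$ be a germ of a smooth hypersurface transversal to $S_s$ at $z$. Passing to leading forms degenerates $(\P^n,{\mathfrak a}^\kappa\cdot I_D)$ to the product of two pairs. The first is a vector space with a hyperplane. The second is the affine cone over the analogous pair for $L(-2\xi)$ if $s<m$, and is $\C^\kappa$ with the $\kappa$-th power of the maximal ideal if $s=m$. Blowing up the vertex and using induction, we see that the second pair is log canonical. By semicontinuity $(\P^n,{\mathfrak a}^\kappa\cdot I_D)$ is log canonical at $z$.

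Thus our pair is log canonical, and no centre through $z$ is contained in such a germ $D$. Every centre lies in $S_m$. Taking for $z$ a general point of a centre, we conclude that the centre is one of the $S_s$. Conversely, $S_s$ is a centre, since the multiplicity of $\Delta$ along it equals its codimension $c-2s$. QED

\medskip

We call a configuration {\sl elliptic} if the $p_i$ lie on $C$ and the restriction map $\Pic X\to\Pic C$ is injective. This holds for very general points of $C$. The restriction of $\mu$ to $C$ has degree $\deg\mu$. The configurations $X'$ of Section \ref{S1} obtained from an elliptic one are again elliptic.

\begin{lem}\label{ell}
An elliptic configuration is Cremona general, and the preimage of $C$ in $\T$ lies in $U^1$. Let $Y$ be as in Proposition \ref{model}, and denote proper transforms on $Y$ by the same letters. Then $X$ and $Y$ are isomorphic near $C$. The pair $(Y,\Delta)$ is log canonical with centres $S_1,\ldots,S_m$, and $K_Y+\Delta\sim_\Q0$.
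\end{lem}
{\em Proof} If $c$ of the points lay in a hyperplane, a root would restrict trivially to $C$. The standard Cremona transformation maps $C$ to the elliptic normal curve embedded by $w_0H|_C$, with marked points $w_0E_i|_C$. So it preserves our hypothesis, and the configuration is Cremona general. It also follows that $x_\ell$ vanishes on $C$ only at the point representing $\ell|_C$. These points are distinct, so the preimage of $C$ lies in $U^1\subset\T\cap U_\alpha$.

The multiplicity of $\Delta$ at $p_i$ is $n-1$. Hence $K_X+\Delta\sim_\Q0$, and so $K_Y+\Delta\sim_\Q0$. The three pairs therefore have the same discrepancies. All the centres contain $C$, and $Y$ and $\P^n$ are isomorphic near the generic point of $C$. QED

\section{The case of $n+4$ points}\label{S5}

In this section the configuration is elliptic and $b=3$. The line bundle $J=L^{-1}(\sum p_i)$ has degree 3, and it embeds $C$ into the Gale dual plane.

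We recall some notation and facts from \cite[Sect.~3]{ENP1}. Let $C_s$ be the $s$-th symmetric power of $C$, where $2s<c$. A line bundle ${\cal L}$ on $C$ defines a vector bundle ${\cal L}^{[s]}$ on $C_s$ with fibres $\H^0(\xi,{\cal L})$, and a line bundle $\langle{\cal L}\rangle$ descended from ${\cal L}^{\boxtimes s}$. Thus $\langle p\rangle$ is the divisor $p+C_{s-1}$. Projective bundles parametrize quotients. The natural morphism $B=\P(L^{[s]})\to S_s\subset\P^n$ is birational.

The bundle $L(-p_i)^{[s]}$ is globally generated. So the ideal of $p_i$ pulls back to the ideal of a section of $B$ over $\langle p_i\rangle$, namely the section defined by the quotient $L^{[s]}/L(-p_i)^{[s]}$. Let $\tilde B$ be the blowing-up of $B$ in these $r$ disjoint smooth subvarieties. It maps to $X$, and the $E_i$ pull back to its exceptional divisors. Finally, put
$$\E=(J^{-1})^{[s]}\subset L^{[s]} .$$
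This subsheaf is contained in each $L(-p_i)^{[s]}$. It equals $L(-p_i)^{[s]}$ at the generic point of $\langle p_i\rangle$, and it equals $L^{[s]}$ outside these divisors.

\begin{prop}\label{sec2}
Let $c\geq6$, let $\alpha$ be fundamental, and let $S\subset Y$ be the proper transform of $S_2$. Then $\H^1(S,\O(\alpha))=0$.
\end{prop}
{\em Proof} We take $s=2$, and first show that $S$ is normal. A log canonical centre is seminormal, and it is normal at each point where it is the minimal centre \cite[Thm.~2.4]{Fu2}. So it is enough to check that the fibres of $\tilde B\to X$ over the points of $C$ are connected. Two secant lines can meet only on $C$, so the fibre over a point other than the $p_i$ is a copy of $C$. The exceptional divisor of $\tilde B$ over $p_i$ maps to $E_i$ as the family of secant lines through $p_i$ of the curve embedded by $L(-p_i)$. Its fibre over $C\cap E_i$ is again a copy of $C$. Thus $S$ is normal, and $\H^1(S,\O(\alpha))$ injects into the corresponding group on any resolution of $S$.

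On $C\times C$ we have $pr_1^*J^{-1}=pr_2^*J\otimes(J\boxtimes J)^{-1}$, so $\E\simeq J^{[2]}\otimes\langle J\rangle^{-1}$. Hence $B^*=\P(\E)$ is the variety of pairs $(\xi,z)$, where $z$ lies on the line spanned by $\xi$ in the Gale dual plane. It is birational to $S$, and $(\xi,z)\mapsto(z,[\xi])$ is a birational morphism $B^*\to\P^2\times{\rm Pic}^2C$.

For $\mu=dH-\sum m_iE_i$ put
$$\mu^*=\O_{B^*}(d)\otimes\Big\langle\sum(d-m_i)p_i\Big\rangle\simeq\O_{\P^2}(d)\otimes\langle\mu|_C\rangle .$$
The elements of $A_\mu$ give regular sections of $\mu^*$. Indeed, a form of degree $d$ with multiplicity $m_i$ at $p_i$ is a sum of products of linear forms, at least $m_i$ of which vanish at $p_i$. Near the generic point of $\langle p_i\rangle$ these factors lie in $\E$, and the others have at most simple poles as sections of $\E$.

Let $\tilde S$ be a common resolution of $S$ and $B^*$. Both $\mu^*$ and the pull-back of $\O_Y(\mu)$ are identified with $\O_{\P^n}(d)$ at the generic point of $\tilde S$. So they differ by a divisor, $\mu^*=\O_Y(\mu)\otimes\O(D_\mu)$, and $D_\mu$ is additive in $\mu$. If $\mu$ is very ample on $Y$, then $A_\mu$ generates $\O_Y(\mu)$, and so $D_\mu\geq0$. Since $\alpha$ is nef, $D=D_\alpha$ is effective.

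The bundle $\langle\alpha|_C\rangle$ is the pull-back of a non-trivial bundle ${\cal N}$ of degree $0$ on ${\rm Pic}^2C$. Hence $-D$ is nef over $\P^2$. In particular, $D$ does not meet the general fibre of $\tilde S\to\P^2$. By flattening, there is a smooth surface $\Sigma$, birational over $\P^2$, and a normal modification $S'$ of $\tilde S$ that is equidimensional over $\Sigma$. By Zariski's lemma, applied over the generic points of the curves in $\Sigma$, the pull-back of $D$ to $S'$ is the pull-back of a $\Q$-divisor $D_\Sigma$ on $\Sigma$. This divisor is integral, because $D$ is Cartier and the fibres of the model $\Sigma\times{\rm Pic}^2C$ are reduced.

Thus on a common resolution $\O_Y(\alpha)$ is the pull-back of $\O_\Sigma(d)(-D_\Sigma)\boxtimes{\cal N}$. This bundle has no cohomology, by the K\"unneth formula. QED

\begin{prop}\label{sec3}
Let $c=7$. There is an effective divisor of negative degree on $X$ that does not contain $S_3$.
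\end{prop}
{\em Proof} Here $\Delta=S_3$ is a prime divisor of class $7H-5\sum E_i$ and degree $-1$. Let $Y$ be given by Proposition \ref{model} for the fundamental class $\alpha=10H-7\sum E_i$. This class is nef, and it is big by (iii). We shall show that it is big on $\Delta\subset Y$. By Nakamaye's theorem \cite[Thm.~10.3.5]{L}, the augmented base locus of $\alpha$ is the union of the subvarieties on which $\alpha$ is not big. So it will follow that $\alpha$ is the sum of an ample class and an effective $\Q$-divisor not containing $\Delta$. This divisor has negative degree on $C$, as required.

{\em Step 1: $\alpha$ is big on $\tilde B$ for $s=3$.} Let $\sigma$ be the numerical class of $\langle p\rangle$, and let $\theta$ be the class of a fibre of $C_3\to{\rm Pic}^3C$. The diagonal in $C_3$ has class $6\sigma-2\theta$. The preimage of $S_2$ in $B$ is a divisor whose class is $3H-\langle L\rangle$ plus the diagonal \cite{ENP1}. It has two branches along each centre of $\tilde B\to B$. Hence the classes
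$$\zeta=3H-\sigma-2\theta-2\sum E_i\qquad\text{and}\qquad\sigma-E_i$$
are effective on $\tilde B$. Put $\beta=H+3\sigma-\sum E_i$. Then
$$3\beta\equiv\zeta+\sum(\sigma-E_i)+2\theta,\qquad \alpha\equiv\beta+3\zeta+6\theta .$$
So it is enough to show that $\beta$ is big on a general fibre over ${\rm Pic}^3C$.

This fibre lies over a plane $|\xi|\simeq\P^2$, and the sections of ${\rm Sym}^j(\E(3))$ on this plane inject into the sections of $j\beta$. The universal divisor in $C\times|\xi|$ gives an exact sequence
$$0\to\E\to\H^1(J^{-1}(-\xi))\otimes\O(-1)\to\H^1(J^{-1})\otimes\O\to0,$$
where the two vector spaces have dimensions 6 and 3. So $\E(3)$ has $c_1=3$ and $c_2=6$. The Euler characteristic of its $j$-th symmetric power is
$$(c_1^2-c_2)j^4/24+O(j^3)=j^4/8+O(j^3).$$
On a general line in $|\xi|$ the bundle $\E$ has rank 3 and degree $-6$, and $\H^0(\E(1))=\H^0(C,J^{-1}(\xi))=0$. Thus $\E(3)$ restricts to $\O(1)^3$ on this line. By Serre duality its symmetric powers have no $\H^2$. Hence $\beta$ is big on the fibre.

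{\em Step 2: every point of codimension $1$ of $\Delta\subset Y$ lies in $U^1/T$.} This will finish the proof. Indeed, $X$ and $Y$ are isomorphic near such points, so the sections found in Step 1 are regular on the normalization of $\Delta\subset Y$.

On each $X_w$ the divisor $\Delta$ comes from a septic with multiplicity 5 along the transformed curve. Such a septic has multiplicity at least 3 along the secant lines, so it contains the trisecant planes. Thus $\Delta$ is the variety $S_3$ on every $X_w$.

Let $\Theta\subset U_\alpha$ be the preimage of a prime divisor of $\Delta$, so that $\Theta$ has codimension 2. We may suppose that some $x_\ell$ vanishes on $\Theta$. Moving along a chain of simplices we find a chart that meets $\Theta$ and has an entry vanishing on $\Theta$. We can assume that this is the chart (\ref{chart}) and that the entry is $x_{11}$. At most one other entry vanishes on $\Theta$. It is not $x_{21}$, because $T$ acts freely on $U_\alpha$.

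It is not $x_{12}$ either. Indeed, if $\sum f_az^a$ is the equation of the septic, then its equation in the chart is $\sum f_a\prod x_{2i}^{a_i}x_{1i}^{2-a_i}$. The multiplicity along the line $p_1p_2$ is exactly 3, so some term has $a_1=a_2=2$. Hence $\Delta$ does not contain the subspace $x_{11}=x_{12}=0$.

By symmetry, the only other entry that can vanish is some $x_{2i}$ with $i\neq1$. So the generic point of $\Theta$ lies in $\T$, over a component of $\Delta\cap E_1$. By (B) this intersection is irreducible. It contains the point $C\cap E_1$, where only one $x_\ell$ vanishes. QED

\section{Main theorem}\label{S6}

We keep the following notation:

\smallskip

$X$ is the blowing-up of $\P^n$ in $r$ points, $c=n+1$ and $b=r-c$;

$\T\to X$ is the universal torsor, with structure group $T$;

$(G/P)_a\subset\hat V$ is the cone over the flag variety of type ${\rm T}_{2,b,c}$ defined in Section \ref{S2}.

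\smallskip

Choose coordinates in which $p_1,\ldots,p_{c+1}$ is the standard frame. We call the configuration {\sl generic} if the affine coordinates of the remaining points are algebraically independent over $\Q$. Over $\C$ this excludes a countable union of hypersurfaces. Genericity is preserved by Cremona transformations, renumbering, projections and omission of points. In particular, a generic configuration is Cremona general.

\begin{theo}\label{main}
Let $n\geq2$ and $r\geq n+2$, and let $k$ be a field of characteristic $0$. Assume that one of the following holds:

{\rm (a)} $k$ is uncountable and the configuration is generic;

{\rm (b)} the diagram is of finite type and the configuration is Cremona general.

\noindent Then there is a $T$-equivariant locally closed embedding $\T\hookrightarrow(G/P)_a$ such that, for each extremal weight $\ell$ of $V$, the coordinate hyperplane of weight $\ell$ cuts out the preimage of the exceptional divisor of class $\ell$, with multiplicity $1$. The embedding can be chosen in a $b$-dimensional vector space of equivariant maps $\T\to\hat V$, all of which take values in $(G/P)_a$.
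\end{theo}

The remaining ingredient of the proof is the following vanishing statement.

\begin{prop}\label{van}
Let $k=\C$, let the configuration be elliptic, and let $\alpha$ be fundamental. Then $\H^1(Y,\O(\alpha))=0$.
\end{prop}
{\em Proof} The restriction of $\alpha$ to $C$ is non-trivial of degree $0$. Together with Proposition \ref{sec2} this gives
\begin{equation}
\H^1(S,\O(\alpha))=0\quad\text{for }S=C,\text{ and also for }S=S_2\text{ if }b=3.\label{small}
\end{equation}

Suppose first that $(\alpha^2)>0$, so that $bc>2b+2c$. We claim that there is an effective $\Q$-divisor $\Gamma$ of negative degree that contains no centre of $(Y,\Delta)$ other than those listed in (\ref{small}).

If $c\leq4$, the only centre is $C$. We take $\Gamma=\Delta$, which has degree $2b+2c-bc$.

Let $(b,c)=(4,5)$. The septic forms with multiplicity 4 at the nine points have a class of degree $-1$, and they form a space of dimension at least $330-9\cdot35=15$. The quintic $S_2$ has multiplicity 3 at $p_1$. So the residual quadric of a septic containing $S_2$ passes through $p_1$, and such septics form a space of dimension at most 14. Hence $\Gamma$ exists. For $(b,c)=(3,7)$ it is given by Proposition \ref{sec3}.

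In all other cases the diagram contains ${\rm T}_{2,4,5}$ (if $b\geq4$) or ${\rm T}_{2,3,7}$ (if $b=3$). We pull $\Gamma$ back from the corresponding variety $X'$. This preserves the degree, and the projection maps each secant variety of $C$ dominantly to that of the projected curve. The claim is proved.

By Proposition \ref{model} (iii), $\alpha$ is the sum of an ample class and an effective $\Q$-divisor $\Gamma'$, where $\Gamma'$ is a small multiple of $\Gamma$ plus exceptional divisors. Exceptional divisors contain no centre, and $\Gamma$ contains $C$. So the union $S$ of the centres contained in $\Gamma'$ is one of the varieties in (\ref{small}). Since $\alpha$ is nef, the class
$$\alpha-(K_Y+\Delta+\varepsilon\Gamma')\equiv(1-\varepsilon)\alpha+\varepsilon(\alpha-\Gamma')$$
is ample for $0<\varepsilon\leq1$. Fujino's vanishing theorem \cite[Thm.~3.1]{Fu1} says that in this situation $\H^1(Y,{\cal J}\otimes\O(\alpha))=0$, where ${\cal J}$ is the non-lc ideal of $(Y,\Delta+\varepsilon\Gamma')$.

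By definition, ${\cal J}$ is the direct image of $\O(\lceil-D^{<1}\rceil-\lfloor D^{>1}\rfloor)$, where $D$ is the crepant pull-back of the boundary to a log resolution. Choose the resolution so that each centre of $(Y,\Delta)$ is the image of a divisor of discrepancy $-1$. For small $\varepsilon$, the divisor $\lfloor D^{>1}\rfloor$ is the sum of the divisors of discrepancy $-1$ that map into $\Gamma'$. Thus ${\cal J}$ is the ideal of $S$, and (\ref{small}) gives the result.

It remains to treat the affine cases. Here $\alpha$ is a positive multiple of the null root $\delta$, which is $3H-\sum E_i$, $2H-\sum E_i$ or $3H-2\sum E_i$ for $c=3$, $4$ or $6$, respectively. The variety $Y$ serves for all positive multiples of $\delta$, and (\ref{small}) holds for each of them. We have $\H^1(Y,\O)=0$, since $Y$ is rational. If $c=3$, then $C\in|\delta|$, and we conclude by induction on the multiple.

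If $c=4$ or $6$, the pencil in (A) lies in $|\delta|$ and has no fixed component. The multiplicity of $\Delta$ along each component of its base locus in $Y$ is at least 2, so each component is a centre. Hence the base scheme is supported on $S=S_m$. It is a generically reduced complete intersection, so it equals $S$. A general member $D$ of the pencil is smooth outside $S$ and at the generic point of $S$, so it is normal. It is also rational, being birational to a quadric or to a cubic with a double point. Therefore $\H^1(D,\O)=0$. The exact sequences
$$0\to\O_D((j-1)\delta)\to\O_D(j\delta)\to\O_S(j\delta)\to0,$$
$$0\to\O_Y((j-1)\delta)\to\O_Y(j\delta)\to\O_D(j\delta)\to0$$
now give $\H^1(D,\O(j\delta))=0$ and $\H^1(Y,\O(j\delta))=0$ for all $j\geq0$. QED

\medskip

\noindent{\em End of proof of Theorem \ref{main}.} By Theorem \ref{crit} and Lemma \ref{U1} it is enough to show that $\H^1(U,\alpha)=0$ for every positive root $\alpha$. For real roots this is Lemma \ref{real}, and this settles case (b).

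Let the configuration be generic, and let $\alpha$ be imaginary. By \cite[Thm.~5.4]{K}, after replacing $X$ by some $X_w$ we can assume that $(\alpha.\alpha_i)\geq0$ for all $i$. The support of $\alpha$ is connected and not of finite type, so it is a subdiagram ${\rm T}_{2,b',c'}$ with $b',c'\geq3$. By Lemma \ref{sub} we can assume that it is the whole diagram, that is, $\alpha$ is fundamental. By (\ref{inj}) and Proposition \ref{model} it is enough to prove that $\H^1(Y,\O(\alpha))=0$.

Take an elliptic configuration over $\C$. Replace each of its affine coordinates $a$ by $a+t\tau_a$, where the $\tau_a\in\C$ are algebraically independent over the field generated by the coordinates. We obtain a configuration over $\C[[t]]$ whose generic fibre is a generic configuration. Proposition \ref{model} gives a smooth projective scheme over $\C[[t]]$ whose fibres are the two varieties $Y$. By Proposition \ref{van} and semicontinuity, $\H^1(Y,\O(\alpha))$ vanishes on the generic fibre. All generic configurations are obtained by field extension from a single one over a purely transcendental extension of $\Q$. So the vanishing holds for all of them. QED

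\medskip

\noindent{\it Remarks} 1. For $n=2$ and $r\leq8$, case (b) consists of the split del Pezzo surfaces of degree $9-r$. For $r\leq7$ the image of $\T$ consists of stable points, by \cite[Prop.~2.4 and Lemma 5.1]{SS1}. So we recover the embedding of $X$ into the torus quotient of $G/P$ given in \cite[Thm.~6.1]{SS1}.

2. In infinite type Theorem \ref{crit} gives a sufficient condition for an arbitrary Cremona general configuration, but we do not determine exactly which non-generic configurations admit an embedding. Nor do we treat Mukai's blowing-ups of products of projective spaces \cite{Mu}, for which a substitute for Sections \ref{S4} and \ref{S5} would be needed.

\end{document}
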